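\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\title{Chern classes of curve semistable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruzzo and Gra\~na Otero conjectured that a Higgs bundle which is semistable on every curve has vanishing discriminant, and Huang recently found a counterexample. We prove an inequality that takes the place of the conjecture on every smooth complex projective variety: the normalized Chern classes of such a bundle are dominated by the Segre classes of a nef subsheaf of the cotangent bundle. In particular, in rank $r$ and dimension $n$ its normalized Chern numbers are bounded by $(2r^4)^n$ times the volume of the cotangent bundle. We deduce that these Higgs bundles form a bounded family once the rank and the first Chern class are fixed. We also determine the geography of the conjecture for surfaces with ample canonical bundle: it holds whenever $K^2\leqslant 4\chi$, and the slopes $K^2/\chi$ of the surfaces on which it fails are dense in $[4,9]$.
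\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out what the behaviour of a Higgs bundle on curves says about its Chern classes.

Let $X$ be a smooth complex projective variety of dimension $n\geqslant2$, and let $E$ be a vector bundle of rank $r$ on $X$. We denote by $\bar c_i(E)$ the Chern classes of the formal twist $E\langle -c_1(E)/r\rangle$, and call them the \emph{normalized Chern classes} of $E$. The \emph{discriminant} of $E$ is
$$
\Delta(E):=2r\,c_2(E)-(r-1)c_1(E)^2=2r\,\bar c_2(E).
$$
A Higgs bundle $(E,\phi)$ is \emph{curve semistable} if its pull-back along every morphism from a smooth projective curve to $X$ is semistable. When $\phi=0$, a theorem of Nakayama \cite{Nak} and of Bruzzo and Hern\'andez Ruip\'erez \cite{BH} says that this happens exactly when $E$ is semistable and $\Delta(E)=0$. For any $\phi$, a semistable Higgs bundle with $\Delta(E)=0$ is still curve semistable \cite{BH,BG}. The converse would have characterized by means of curves the Higgs bundles that come from local systems.

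\begin{conj}[\cite{BG}; see also {\cite[Conjecture 9.5]{Sim11}}]\label{conj}
If $(E,\phi)$ is a curve semistable Higgs bundle on $X$, then $\Delta(E)=0$ in $H^4(X,\QQ)$.
\end{conj}

This has been proved for varieties with nef tangent bundle \cite{BL}, for K3 surfaces and Calabi--Yau varieties \cite{BLL,BC}, in rank two \cite{BGH}, and in rank three for nilpotent Higgs fields \cite{BG26}. Bruzzo and Peragine \cite{BP} studied it on Weierstrass elliptic surfaces, and proved it for bundles with large second Chern number and general spectral curve. However, Huang \cite{Hu} has constructed a curve semistable Higgs bundle of rank four with $c_1=0$ and $c_2=10$, on the symmetric square of a very general plane quintic. Two questions remain: whether curve semistability bounds the Chern classes at all, and on which varieties the conjecture holds.

Our main result answers the first question in all ranks and dimensions, with no assumption on the Higgs field. For $I=(i_1,\dots,i_m)$ put $\bar c_I=\bar c_{i_1}\cdots\bar c_{i_m}$ and $|I|=i_1+\dots+i_m$. We write $s_j$ for the Segre classes, with signs such that $s_1=c_1$ and $s_2=c_1^2-c_2$, and we set
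$$
\vol(\Omega_X):=\limsup_{m\to\infty}\frac{h^0(X,\Sym^m\Omega_X)}{m^{2n-1}/(2n-1)!}.
$$
The cotangent bundle is said to be \emph{big} when this number is positive.

\begin{thm}\label{main}
Let $(E,\phi)$ be a curve semistable Higgs bundle of rank $r$ on $X$. There are a birational morphism $\sigma:Y\to X$ from a smooth projective variety, and a nef locally free subsheaf $W\subset\sigma^*\Omega_X$, such that
\begin{equation}\label{mainineq}
\bigl|\,\bar c_I(E)\cdot s_j(W)\cdot H^{n-k-j}\,\bigr|\ \leqslant\ (2r^4)^k\; s_{k+j}(W)\cdot H^{n-k-j}
\end{equation}
for every polarization $H$ on $X$, every $I$ with $k:=|I|\geqslant1$, and $0\leqslant j\leqslant n-k$. In particular, for $|I|=n$,
\begin{equation}\label{volineq}
|\bar c_I(E)|\leqslant(2r^4)^n\vol(\Omega_X).
\end{equation}
\end{thm}

The case $I=(2)$ is an upper bound for the discriminant, opposite to the Bogomolov inequality. The right hand side of \eqref{mainineq} is then bounded in terms of $(X,H)$ and $r$. So the finiteness that Conjecture \ref{conj} would have implied is true unconditionally.

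\begin{thm}\label{bounded}
The curve semistable Higgs bundles on $X$ with given rank and given numerical first Chern class form a bounded family.
\end{thm}

As for the second question, Theorem \ref{main} shows that all normalized Chern numbers vanish when $\Omega_X$ is not big. The full conjecture follows if moreover the numerical classes of codimension two on $X$ span a line, as for threefolds of Picard number one (Proposition \ref{rankone}). It also follows for complete intersections of small codimension in abelian varieties (Proposition \ref{abelian}). For surfaces of general type, which come after the elliptic surfaces of \cite{BP} in the Kodaira classification, we obtain a topological criterion, and we show that its slope is the best possible.

\begin{thm}\label{geography}
Consider smooth projective surfaces $X$ with $K_X$ ample.
\begin{enumerate}
\item[(i)] If $K_X^2\leqslant4\chi(\cO_X)$, Conjecture \ref{conj} holds on $X$. If $K_X^2>4\chi(\cO_X)$, every curve semistable Higgs bundle of rank $r$ on $X$ satisfies
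$$
0\leqslant\Delta(E)\leqslant12\,r^9\bigl(K_X^2-4\chi(\cO_X)\bigr).
$$
\item[(ii)] The slopes $K_X^2/\chi(\cO_X)$ of those $X$ on which the conjecture fails form a set whose closure is the interval $[4,9]$.
\end{enumerate}
\end{thm}

We do not prove a converse to Theorem \ref{main}, so these results stop short of classifying the varieties on which the conjecture holds. The powers of $r$ are not claimed to be optimal.

To prove Theorem \ref{main} we regard $\phi$ as a single endomorphism on $\PP(W)$, twisted by $\cO(1)$. Its Jordan form at the generic point gives a filtration of $E$, whose steps have degrees controlled by $\cO(1)$. The \emph{whole} Higgs field acts by scalars on the graded pieces, and therefore a controlled twist of $E$ is nef as an ordinary vector bundle.

Several ingredients come from earlier work. The nefness of $W$ is the negativity of kernels of Higgs fields \cite{Zuo,Bru17}. The nef classes attached to invariant subbundles are those of \cite{BH}, and a flag of kernels is used in rank three in \cite{BG26}. Bigness of $\Omega_X$ was deduced in \cite{BKT,Bru22} from Higgs bundles containing a sufficiently positive subsheaf; here it is forced by the Chern numbers alone. Theorem \ref{geography} also requires the Severi inequality for surfaces whose cotangent bundle has a nef subsheaf with big determinant (Proposition \ref{severi}). For surfaces of maximal Albanese dimension that inequality is due to Manetti \cite{Man} when $K_X$ is ample, and to Pardini \cite{Par} in general. Like Manetti, we use intersection theory on a projective bundle. As there need be no holomorphic $1$-forms, we replace his analysis of the Albanese map by a computation with logarithmic forms.

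Section \ref{sec:nef} is about nef subsheaves of the cotangent bundle, and makes no reference to Higgs fields. Section \ref{sec:higgs} constructs the bundle $W$ and the nef twist of $E$. Theorems \ref{main} and \ref{bounded} are proved in Section \ref{sec:chern}, and Section \ref{sec:conj} contains the applications to Conjecture \ref{conj}.

\subsection*{Notations and conventions}
The ground field is $\CC$. A \emph{variety} is smooth, irreducible and projective; a curve lying on a surface is allowed to be singular. A \emph{subbundle} is a subsheaf with locally free quotient. We denote by $\PP(W)$ the bundle of rank one quotients of $W$. If $\pi$ is its projection, $\xi=c_1(\cO(1))$ and $w=\rk W$, then $\pi_*\xi^{w-1+j}=s_j(W)$. Pull-backs of bundles and of classes are often denoted by the same letter. For $\QQ$-divisor classes, $A\preceq B$ means that $B-A$ is pseudoeffective. The topological Euler characteristic is denoted by $e$.

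\section{Nef subsheaves of the cotangent bundle}\label{sec:nef}

\subsection{Nef bundles}
We use $\QQ$-twisted bundles as in \cite[\S6.2]{Laz}. Such a bundle $G$ is nef if and only if every quotient line bundle of its pull-back to a curve has non-negative degree. Extensions of nef bundles are nef. If $G$ is nef, $|I|=k$, and $\alpha$ is a product of nef divisor classes of complementary degree, then
\begin{equation}\label{dps}
0\leqslant c_I(G)\cdot\alpha\leqslant c_1(G)^k\cdot\alpha,\qquad
0\leqslant s_k(G)\cdot\alpha\leqslant c_1(G)^k\cdot\alpha .
\end{equation}
Indeed $c_I$, $s_k$, $c_1^k-c_I$ and $c_1^k-s_k$ are non-negative combinations of Schur polynomials, and these are non-negative for nef $\QQ$-twisted bundles; see \cite[Corollary 2.6]{DPS} and \cite[\S\S8.2--8.3]{Laz}.

\begin{lemma}\label{segre}
Let $(X,H)$ be a polarized variety of dimension $n\geqslant2$, let $\sigma:Y\to X$ be a birational morphism of varieties, and let $W\subset\sigma^*\Omega_X$ be a nef locally free subsheaf. Put $b:=\max\{0,\mu_{\max}(\Omega_X)\}$. Then:
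\begin{enumerate}
\item[(i)] if $\rk W<n$, then $c_1(W)^n=0$;
\item[(ii)] $s_n(W)\leqslant\vol(\Omega_X)$;
\item[(iii)] $(s_2(W)\cdot H^{n-2})\,H^n\leqslant(s_1(W)\cdot H^{n-1})^2\leqslant n^2b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\rk W$. The line bundle $\det W$ is a subsheaf of $\Omega_Y^w$, so its Iitaka dimension is at most $w$ by Bogomolov's theorem \cite{Bog}. As it is nef, (i) follows. For $w<n$, (ii) follows from (i) and \eqref{dps}. For $w=n$, the number $s_n(W)=\xi^{2n-1}$ is the volume of the nef class $\xi$ on $\PP(W)$, and $H^0(Y,\Sym^mW)\subset H^0(X,\Sym^m\Omega_X)$.

The first inequality in (iii) follows from \eqref{dps} and the Hodge index inequality for the nef classes $c_1(W)$ and $\sigma^*H$. For the second, $\sigma$ is an isomorphism outside a subset of codimension at least two of $X$. So $W$ determines a subsheaf of $\Omega_X$ of rank $w$ and degree $s_1(W)\cdot H^{n-1}\geqslant0$, and this degree is at most $nb$.
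\end{proof}

\subsection{Logarithmic forms}
In the rest of this section $X$ is a surface and $K=K_X$. Let $B$ be a reduced curve on $X$, with arbitrary singularities. The vector fields tangent to $B$ form a reflexive, hence locally free, subsheaf of the tangent bundle $\Theta_X$. Its dual $\Omega_X(\log B)\supset\Omega_X$ is the sheaf of logarithmic forms of Saito \cite{Sai}.

\begin{lemma}\label{log}
The bundle $V=\Omega_X(\log B)$ has the following properties.
\begin{enumerate}
\item[(i)] $c_1(V)=K+B$, and $s_2(V)\leqslant s_2(\Omega_X)+2K\cdot B+B^2+e(B)$.
\item[(ii)] Let $\nu:\tilde C\to C$ be the normalization of an irreducible component of $B$. Every quotient line bundle of $\nu^*V$ has degree at least $-2$. If $C$ contains a singular point of $B$, the degree is at least $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(x,y)$ be a local equation of $B$. Applying vector fields to $f$ gives a map $\Theta_X\to\cO_B(B)$ with kernel $V^\vee$. Its cokernel is locally $\cO_X/(f,f_x,f_y)$, and so has length $\tau$, the total Tjurina number of $B$. Hence $c_1(V)=K+B$ and $\ch_2(V)=\ch_2(\Omega_X)-B^2/2+\tau$. Since $s_2=c_1^2/2+\ch_2$, we get
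$$
s_2(V)=s_2(\Omega_X)+K\cdot B+\tau .
$$
Now $\tau$ is at most the total Milnor number of $B$, which equals $e(B)+B\cdot(K+B)$. This proves (i).

The local flow of a vector field tangent to $B$ fixes the singular points of $B$ and preserves its branches. So the vector field lifts to $\tilde C$, and the lift vanishes over the singular points of $B$. The image $J$ of the resulting map $\nu^*V^\vee\to\Theta_{\tilde C}$ thus has degree at most $2$, and at most $1$ if $C$ contains a singular point of $B$.

The local fields $f_y\partial_x-f_x\partial_y$ are tangent to $B$, and their lifts glue to a non-zero map $\nu^*\cO_X(-K-B)\to J$. Hence $\deg J\geqslant\deg\nu^*V^\vee$, that is, the kernel of $\nu^*V^\vee\to J$ has non-positive degree. So every line subbundle of $\nu^*V^\vee$ has degree at most $\max\{0,\deg J\}$, which gives (ii).
\end{proof}

\subsection{A Severi inequality}

\begin{prop}\label{severi}
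Assume that $K$ is ample. Let $W\subset\Omega_X$ be a nef locally free subsheaf such that $A:=c_1(W)$ satisfies $A^2>0$. Then
$$
3\bigl(K^2-4\chi(\cO_X)\bigr)=2K^2-c_2(X)\ \geqslant\ s_2(W)+K\cdot A\ \geqslant\ 2s_2(W).
$$
\end{prop}

\begin{proof}
The equality is Noether's formula. By Lemma \ref{segre}(i), $W$ has rank two, so $\det W\to\cO_X(K)$ vanishes on an effective divisor $D\equiv K-A$. Thus $K\cdot A\geqslant A^2\geqslant s_2(W)$, which is the last inequality. It remains to prove that
$$
\delta:=2K^2-c_2(X)-s_2(W)-K\cdot A\geqslant0 .
$$

\emph{Step 1: passage to logarithmic forms.} Let $B$ be the union of the irreducible curves $C$ such that the restriction map $W\to\Omega_C$ vanishes at the generic point of $C$. They are components of $D$. Put $V=\Omega_X(\log B)$. Near a general point of a component $\{x=0\}$ of $B$ we have $W\subset\langle dx,x\,dy\rangle=V(-B)$. So if $M$ is the largest divisor such that $W(M)\subset V$, then $M\geqslant B$. Moreover $M$ is supported on $B$, because a curve along which $W\to\Omega_X$ vanishes lies in $B$.

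Put $U=W(M)$. The map $U\to V$ vanishes at only finitely many points, and the divisor of its determinant is
\begin{equation}\label{Dprime}
D'=D+B-2M\equiv K+B-A-2M.
\end{equation}
Write $D'=\sum m_CC$, with $m_C\geqslant0$. On $\PP(V)$, the composition $U\to V\to\cO(1)$ is a section of $U^\vee(1)$, and its zero scheme is $\PP(V/U)$. At the generic point of $C$, the sheaf $V/U$ is cyclic of length $m_C$. So the cycle of zeros is the sum of $\sum m_C\Gamma_C$, where $\Gamma_C$ maps birationally onto $C$, and of a non-negative combination of fibres. Its class is $\xi^2-c_1(U)\xi+c_2(U)$. Intersecting with $\xi$, and putting $q_C=\xi\cdot\Gamma_C$, we find
$$
s_2(V)\ \geqslant\ s_2(U)+c_1(U)\cdot D'+\sum m_Cq_C .
$$
Note that $q_C$ is the degree of the pull-back of $V/U$ to the normalization of $C$, modulo torsion. Since $c_1(U)=A+2M$ and $s_2(U)=s_2(W)+3A\cdot M+3M^2$, formula \eqref{Dprime} turns the last inequality into
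$$
s_2(V)\ \geqslant\ s_2(W)+A\cdot(M+D')+2M\cdot(K+B)-M^2+\sum m_Cq_C .
$$
Next, $2K^2-c_2(X)=K^2+s_2(\Omega_X)$, and $K^2=K\cdot(A+D'+2M-B)$. Using Lemma \ref{log}(i), and writing $M_0=M-B$, we obtain
\begin{equation}\label{delta}
\delta\ \geqslant\ (4K\cdot M_0-M_0^2)+A\cdot(M+D')+\sum m_C(q_C+K\cdot C)+K\cdot B-e(B).
\end{equation}
We have $0\leqslant M_0\leqslant D$, hence $0\leqslant K\cdot M_0\leqslant K^2$. By the Hodge index theorem $M_0^2\leqslant(K\cdot M_0)^2/K^2\leqslant K\cdot M_0$. So the first term of \eqref{delta} is non-negative.

\smallskip
\emph{Step 2: the curves in $B$.} Let $B_1,\dots,B_p$ be the connected components of $B$, and put
$$
\epsilon_i:=1+\min\{m_C\mid C\subset B_i\}.
$$
As $K$ is ample, $B_i$ has at most $K\cdot B_i$ irreducible components, so $K\cdot B_i-e(B_i)\geqslant-1$. Let $C\subset B_i$ be a component of $D'$. By Lemma \ref{log}(ii) we have $q_C+K\cdot C\geqslant0$, except possibly when $C=B_i$, in which case $q_C+K\cdot C\geqslant-1$. In all cases
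\begin{equation}\label{inB}
\sum_{C\subset B_i}m_C(q_C+K\cdot C)+K\cdot B_i-e(B_i)\ \geqslant\ -\epsilon_i .
\end{equation}
Note also that both $M+D'$ and $D=D'+2M-B$ are $\geqslant\sum\epsilon_iB_i$.

\smallskip
\emph{Step 3: the other curves.} Let $R$ be the reduced sum of the components of $D$ not contained in $B$, and let $C$ be one of them. Its multiplicity in $D$ is $m_C$. At the generic point of $C$, the image of $W$ in $\Omega_X|_C$ is a line different from the conormal line. So the composition $\cO_C(-C)\to\Omega_X|_C\to(V/U)|_C$ is generically non-zero, and $q_C\geqslant-C^2$. Therefore
\begin{equation}\label{outB}
m_C(q_C+K\cdot C)\ \geqslant\ (K-m_CC)\cdot C\ \geqslant\ (D-m_CC)\cdot C\ \geqslant\ \sum_i\epsilon_iB_i\cdot C .
\end{equation}

\emph{Step 4: conclusion.} From \eqref{delta}, \eqref{inB}, \eqref{outB} and the nefness of $A$ we get
$$
\delta\ \geqslant\ \sum_i\epsilon_i\,(A\cdot B_i+R\cdot B_i-1).
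$$
The integers $A\cdot B_i$ and $R\cdot B_i$ are non-negative. Suppose that both vanish. Then $B_i$ is a connected component of the support of $D$. The part $D_i$ of $D$ supported on $B_i$ satisfies $A\cdot D_i=0$ and $D_i^2=D\cdot D_i=K\cdot D_i>0$. Since $A^2>0$, this contradicts the Hodge index theorem. Hence $\delta\geqslant0$.
\end{proof}

\section{Curve semistable Higgs bundles}\label{sec:higgs}

\subsection{Higgs bundles}
A Higgs bundle on a variety $X$ is a vector bundle $E$ with a map $\phi:E\to E\otimes\Omega_X$ such that $\phi\wedge\phi=0$. Equivalently, the contractions of $\phi$ with local vector fields commute. The pull-back along $f:Z\to X$ is defined by composing with $f^*\Omega_X\to\Omega_Z$. Semistability means slope semistability, tested on $\phi$-invariant subsheaves. We shall use three results on a polarized variety $(X,H)$ of dimension $n$, the last two for $n\geqslant2$.
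\begin{enumerate}
\item[(S1)] Duals and tensor products of semistable Higgs bundles are semistable \cite[Corollary 3.8]{Sim92}.
\item[(S2)] A semistable Higgs bundle satisfies $\Delta(E)\cdot H^{n-2}\geqslant0$ \cite{Sim88,La15}.
\item[(S3)] If equality holds in (S2), then $\Delta(E)=0$ in $H^4(X,\QQ)$. This is \cite[Theorem 2]{Sim92} applied to $\End(E)$.
\end{enumerate}
A curve semistable Higgs bundle is semistable for every polarization, because a destabilizing subsheaf still destabilizes on a general complete intersection curve. Its pull-backs are again curve semistable. By (S2), applied to resolutions of the surfaces contained in $X$, it follows that
\begin{equation}\label{deltanef}
\Delta(E)\cdot A_1\cdots A_{n-2}\geqslant0\qquad\text{for all nef classes }A_1,\dots,A_{n-2}.
\end{equation}

\subsection{The coefficients of the Higgs field}
From now on $(E,\phi)$ is a curve semistable Higgs bundle of rank $r$ on $X$. A \emph{coefficient bundle} for $\phi$ consists of a birational morphism of varieties $\sigma:Y\to X$, and a locally free subsheaf $W\subset\sigma^*\Omega_X$, such that the map $E\to E\otimes\sigma^*\Omega_X$ induced by $\phi$ on $Y$ factors through a map
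$$
\theta:E\to E\otimes W .
$$
For local sections $u$ of $W^\vee$, the endomorphisms $\theta(u)$ commute, since they do at the generic point.

\begin{lemma}\label{coeff}
There is a coefficient bundle $W$ for $\phi$ which is nef. If $X$ is a surface, one may take $Y=X$.
\end{lemma}

\begin{proof}
Using the trace form, regard $\phi$ as a map $\End(E)\to\Omega_X$, and let $W_0$ be its image. If $X$ is a surface, take $Y=X$ and $W=W_0^{\vee\vee}$. Otherwise choose $\sigma$ so that $W=\sigma^*W_0/\text{torsion}$ is locally free. In both cases $W$ is a coefficient bundle, and $\End(E)\to W$ is surjective outside a finite subset of $Y$.

Let $f:C\to Y$ be a non-constant morphism from a curve, and let $\ell$ be a line subbundle of $f^*W^\vee$. The map $u\mapsto\theta(u)$ embeds $\ell$ in $f^*\End(E)$. The Higgs field of the latter bundle is the commutator with $(\sigma f)^*\phi$, so it kills $\ell$. By (S1), $f^*\End(E)$ is a semistable Higgs bundle of degree zero. Hence $\deg\ell\leqslant0$, and $W$ is nef.
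\end{proof}

Let $W$ be any coefficient bundle, and let $Z\to Y$ be a morphism of varieties. A subbundle $F$ of the pull-back of $E$ to $Z$ is \emph{$\theta$-invariant} if $\theta(F)\subset F\otimes W$. On every curve mapping to $Z$, such an $F$ is a Higgs subbundle of the pull-back of $(E,\phi)$. Therefore
\begin{equation}\label{lambda}
\lambda(F):=\frac{\rk F}{r}\,c_1(E)-c_1(F)\qquad\text{is nef for every $\theta$-invariant $F$.}
\end{equation}

\subsection{Commuting endomorphisms}
The next lemma is a form of a familiar fact on weight filtrations: in a linear space of commuting nilpotent matrices, every element lowers the weight filtration of the generic one. We need it for arbitrary eigenvalues.

Let $\mathbb F\subset\mathbb K$ be algebraically closed fields of characteristic zero. Let $T$ and $V$ be finite-dimensional $\mathbb F$-vector spaces, and let $\theta:T\to\End(V)$ be a linear map whose values commute. Let $v\in T_{\mathbb K}$ be \emph{generic}, in the sense that no non-zero homogeneous polynomial defined over $\mathbb F$ vanishes at $v$. Put $N=\theta(v)$, and write its minimal polynomial as $(x-a_1)\cdots(x-a_d)$. For $0\leqslant i\leqslant d$ set
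$$
P_i=(N-a_1)\cdots(N-a_i),\qquad \cK_i=\ker P_i,\qquad \cI_i=\im P_i .
$$
For $1\leqslant i\leqslant d$ and $0\leqslant j\leqslant d$ set
$$
F_{i,j}=\cK_{i-1}+(\cK_i\cap\cI_j).
$$
These spaces decrease with $j$, from $F_{i,0}=\cK_i$ to $F_{i,d}=\cK_{i-1}$. So together they form a filtration of $V_{\mathbb K}$.

\begin{lemma}\label{linear}
For every $u\in T_{\mathbb K}$, the endomorphism $\theta(u)$ preserves the spaces $\cK_i$ and $\cI_j$, and acts as a scalar on each quotient $F_{i,j}/F_{i,j+1}$.
\end{lemma}

\begin{proof}
The first claim holds because $\theta(u)$ commutes with $N$. Decompose $V=\bigoplus V_\chi$ into common generalized eigenspaces, indexed by linear forms $\chi$ on $T$. As $v$ is generic, the numbers $\chi(v)$ are distinct. So the spaces $(V_\chi)_{\mathbb K}$ are the generalized eigenspaces of $N$.

On $F_{i,j}/F_{i,j+1}$, the endomorphism $N$ acts both as $a_i$ and as $a_{j+1}$. This quotient is thus zero unless $a_i=a_{j+1}=\chi(v)$ for some $\chi$, and then only $V_\chi$ contributes to it. From now on we work in $(V_\chi)_{\mathbb K}$, with the commuting nilpotent endomorphisms
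$$
N_0=N-\chi(v),\qquad N_1=\theta(u)-\chi(u).
$$
There the spaces $\cK_{i-1},\cK_i,\cI_j,\cI_{j+1}$ become $\ker N_0^{a-1}$, $\ker N_0^a$, $\im N_0^b$, $\im N_0^{b+1}$, for some $a\geqslant1$ and $b\geqslant0$. We show that $N_1$ acts as zero on the quotient.

Put $s=a+b$ and $\rho=\rk N_0^s$. The minors of order $\rho+1$ of $(\theta(\cdot)-\chi(\cdot))^s$ are homogeneous polynomials over $\mathbb F$ vanishing at $v$, so they vanish identically. Hence
$$
(N_0+tN_1)^s=N_0^s+ts\,N_0^{s-1}N_1+O(t^2)
$$
has rank at most $\rho$ for all $t$. Choose bases of the source and of the target in which $N_0^s=\operatorname{diag}(1_\rho,0)$. Taking the coefficient of $t$ in the minors bordering the block $1_\rho$, we get
\begin{equation}\label{tangent}
N_0^{s-1}N_1(\ker N_0^s)\subset\im N_0^s .
\end{equation}
Now let $x=N_0^by$ satisfy $N_0^ax=0$. Then $y\in\ker N_0^s$, so $N_0^{s-1}N_1y=N_0^sz$ for some $z$, by \eqref{tangent}. This says that $N_1x-N_0^{b+1}z\in\ker N_0^{a-1}$. Since $N_1x\in\ker N_0^a$, also $N_0^{b+1}z\in\ker N_0^a$. Thus
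$$
N_1x\in\ker N_0^{a-1}+(\ker N_0^a\cap\im N_0^{b+1}),
$$
as required.
\end{proof}

\subsection{A nef twist}

\begin{prop}\label{twist}
Let $W\neq0$ be a nef coefficient bundle for $\phi$, and let $\xi$ be the tautological class of $\PP(W)$. There are a generically finite surjective morphism of varieties $Z\to\PP(W)$, and a nef $\QQ$-divisor class $L$ on $Z$, such that
$$
E\langle L-c_1(E)/r\rangle\ \text{ is nef on $Z$}\qquad\text{and}\qquad L\preceq r^3\xi .
$$
\end{prop}

\begin{proof}
\emph{Step 1: the filtration.} On $\PP(W)$, compose $\theta$ with $W\to\cO(1)$ to get $N:E\to E(1)$. Let $\mathbb K$ be an algebraic closure of the function field of $\PP(W)$, and let $\mathbb F\subset\mathbb K$ be the algebraic closure of $\CC(Y)$. After trivializing $W$ and $\cO(1)$ generically, we have $N=\theta(v)$ with $v=(1,t_2,\dots,t_w)$, where the $t_i$ are algebraically independent over $\mathbb F$. So $v$ is generic, and we may use Lemma \ref{linear} and its notation.

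Let $Z\to\PP(W)$ be a model of the finite extension generated by the eigenvalues $a_1,\dots,a_d$. The spaces $\cK_i$, $\cI_j$, $\cK_i\cap\cI_j$ and $F_{i,j}$ define rational sections of Grassmann bundles of $E$ over $Z$. After blowing up $Z$ we may assume that they all extend to subbundles of $E$, which we denote by the same symbols. They are $\theta$-invariant, since they are so at the generic point. Let
$$
0=F_0\subset F_1\subset\dots\subset F_m=E,\qquad m\leqslant r,
$$
be the distinct subbundles among the $F_{i,j}$, and put
$$
L:=\lambda(F_1)+\dots+\lambda(F_{m-1}).
$$
By \eqref{lambda} every summand is nef. Note that $\lambda(F_m)=0$.

\smallskip
\emph{Step 2: the twist is nef.} By Lemma \ref{linear}, the endomorphisms $\theta(u)$ act as scalars on the generic fibre of $F_l/F_{l-1}$, hence on every fibre. Let $f:C\to Z$ be a morphism from a curve, and let $Q$ be a quotient line bundle of $f^*(F_l/F_{l-1})$. The kernel $F'$ of $f^*F_l\to Q$ lies between $f^*F_{l-1}$ and $f^*F_l$, so it is $\theta$-invariant. By \eqref{lambda}, applied on $C$,
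$$
0\leqslant\deg\lambda(F')=\deg Q+\deg f^*\bigl(\lambda(F_l)-c_1(E)/r\bigr).
$$
Thus $(F_l/F_{l-1})\langle\lambda(F_l)-c_1(E)/r\rangle$ is nef. As $L-\lambda(F_l)$ is nef, $E\langle L-c_1(E)/r\rangle$ is an iterated extension of nef bundles, and so is nef.

\smallskip
\emph{Step 3: the bound for $L$.} Each $a_i$ is a rational section of $\cO(1)$ on $Z$. It is a root of the characteristic polynomial of $N$, which is monic with regular coefficients, so it is regular. Hence $P_i$ is a morphism $E\to E(i)$. It induces a map $E/\cK_i\to\cI_i(i)$ which is generically an isomorphism. Taking determinants gives
$$
\lambda(\cK_i)+\lambda(\cI_i)=c_1(E)-c_1(\cK_i)-c_1(\cI_i)\preceq i\,(\rk\cI_i)\,\xi .
$$
Since $P_i$ comes from a divisor of degree $i$ of the minimal polynomial, $\rk\cK_i\geqslant i$, and so $i\,\rk\cI_i\leqslant i(r-i)\leqslant r^2/4$. The classes $\xi$, $\lambda(\cK_i)$ and $\lambda(\cI_i)$ are nef, hence pseudoeffective. Therefore
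\begin{equation}\label{kerim}
\lambda(\cK_i)\preceq\tfrac14r^2\xi,\qquad\lambda(\cI_i)\preceq\tfrac14r^2\xi .
\end{equation}
Let $F,G$ be $\theta$-invariant subbundles whose generic sum and intersection extend to subbundles $F+G$ and $F\cap G$. The map $F/(F\cap G)\to(F+G)/G$ is generically an isomorphism, so
$$
\lambda(F+G)+\lambda(F\cap G)\preceq\lambda(F)+\lambda(G).
$$
Both terms on the left are nef, so each of them is $\preceq\lambda(F)+\lambda(G)$. Applying this twice and using \eqref{kerim}, we find
$$
\lambda(F_{i,j})\preceq\lambda(\cK_{i-1})+\lambda(\cK_i)+\lambda(\cI_j)\preceq\tfrac34r^2\xi .
$$
Since $L$ is a sum of fewer than $r$ such classes, $L\preceq r^3\xi$.
\end{proof}

\section{Chern classes}\label{sec:chern}

\subsection{The main inequality}

\begin{prop}\label{ineq}
Inequality \eqref{mainineq} holds for every nef coefficient bundle $W$ for $\phi$.
\end{prop}

\begin{proof}
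If $W=0$ then $\phi=0$, and $E\langle-c_1(E)/r\rangle$ is nef with vanishing first Chern class. Both sides of \eqref{mainineq} are then zero, by \eqref{dps}.

Otherwise take $Z$ and $L$ as in Proposition \ref{twist}. Put
$$
G=E\langle L-c_1(E)/r\rangle,\qquad\alpha=\xi^{w-1+j}H^{n-k-j},
$$
where $w=\rk W$. Then $G$ is nef with $c_1(G)=rL$, and $\alpha$ is a product of $\dim Z-k$ nef classes. We may assume that all entries of $I$ are at most $r$. For $i\leqslant r$ we have
$$
\bar c_i(E)=c_i(G\langle-L\rangle)=\sum_{p=0}^i\binom{r-p}{i-p}c_p(G)(-L)^{i-p},
$$
and
$$
\sum_{p=0}^i\binom{r-p}{i-p}r^p\leqslant(i+1)r^i\leqslant(2r)^i .
$$
Expanding $\bar c_I(E)$ and applying \eqref{dps} to each term, we get
$$
|\bar c_I(E)\cdot\alpha|\leqslant(2r)^k\,L^k\cdot\alpha .
$$
A pseudoeffective divisor class has non-negative intersection with any product of nef classes. Hence
$$
\bigl((r^3\xi)^k-L^k\bigr)\cdot\alpha=(r^3\xi-L)\cdot\sum_{p=0}^{k-1}(r^3\xi)^pL^{k-1-p}\cdot\alpha\geqslant0 .
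$$
So $|\bar c_I(E)\cdot\alpha|\leqslant(2r^4)^k\,\xi^k\cdot\alpha$ on $Z$. Dividing by the degree of $Z\to\PP(W)$ and pushing forward to $Y$ gives \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{mainineq} follows from Lemma \ref{coeff} and Proposition \ref{ineq}. Its case $k=n$, with Lemma \ref{segre}(ii), gives \eqref{volineq}.
\end{proof}

Since $\Delta=2r\bar c_2$, the case $I=(2)$ gives, for every nef coefficient bundle $W$,
\begin{equation}\label{reverse}
\Delta(E)\cdot s_j(W)\cdot H^{n-2-j}\ \leqslant\ 8r^9\,s_{j+2}(W)\cdot H^{n-2-j}\qquad(0\leqslant j\leqslant n-2).
\end{equation}

\begin{remark}
The left hand side of \eqref{volineq} can be non-zero in every even dimension. On the product of $m$ copies of Huang's surface, the direct sum of the $m$ pull-backs of his Higgs bundle is curve semistable, with $c_1=0$ and $c_{2m}=10^m$.
\end{remark}

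\subsection{Boundedness}
We use Maruyama's theorem \cite{Mar}, in the form of \cite[Theorem 4.4]{La04}. A family of reflexive sheaves on a polarized variety is bounded if the two leading coefficients of their Hilbert polynomials are fixed, the third is bounded below, and $\mu_{\max}$ is bounded above.

\begin{proof}[Proof of Theorem \ref{bounded}]
Fix a polarization $H$, and let $b$ be as in Lemma \ref{segre}. Let $(E,\phi)$ be curve semistable, with the given rank $r$ and first Chern class. By \eqref{reverse} and Lemma \ref{segre}(iii),
$$
\Delta(E)\cdot H^{n-2}\leqslant8r^9n^2b^2/H^n .
$$
Since $\ch_2(E)=(c_1(E)^2-\Delta(E))/2r$, the Riemann--Roch theorem shows that the conditions on the Hilbert polynomial are satisfied.

Let $E'$ be a non-zero proper step of the Harder--Narasimhan filtration of the vector bundle $E$. As $(E,\phi)$ is semistable, $E'$ is not $\phi$-invariant, so there is a non-zero map $E'\to(E/E')\otimes\Omega_X$. Hence $\mu_{\min}(E')\leqslant\mu_{\max}(E/E')+b$. It follows that $\mu_{\max}(E)\leqslant\mu(E)+(r-1)b$.

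So the bundles $E$ form a bounded family. The Higgs fields on the members of a bounded family are parametrized by a scheme of finite type, and the theorem follows.
\end{proof}

\section{Study of the conjecture}\label{sec:conj}

\subsection{Varieties whose cotangent bundle is not big}

\begin{prop}\label{rankone}
Suppose that the cycles of codimension two on $X$, modulo numerical equivalence, span a $\QQ$-vector space of dimension one. If $\Omega_X$ is not big, then Conjecture \ref{conj} holds on $X$.
\end{prop}

\begin{proof}
Let $(E,\phi)$ be curve semistable, with nef coefficient bundle $W$. Write $\Delta(E)\equiv\delta H^2$. By (S2) and (S3) it is enough to exclude $\delta>0$. Put $t_j=s_j(W)\cdot H^{n-j}\geqslant0$, so that \eqref{reverse} reads $\delta t_j\leqslant8r^9t_{j+2}$. Suppose that $\delta>0$. Since $t_0>0$ we get $t_2>0$, and then $t_1>0$ by Lemma \ref{segre}(iii). By induction $t_n>0$. So $\Omega_X$ is big, by Lemma \ref{segre}(ii).
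\end{proof}

The hypothesis on cycles holds for surfaces, for threefolds of Picard number one, and whenever $b_4(X)=1$. In particular, this covers the setting of \cite{BP}, with no condition on the fibration or on the bundle. Indeed, on an elliptic surface $\Omega_X$ restricts to a general fibre as an extension of trivial bundles. So $\Sym^m\Omega_X(-H)$ has no sections for any $m$, and $\Omega_X$ is not big.

In the next example the hypothesis on cycles is not needed.

\begin{prop}\label{abelian}
Let $X$ be a smooth complete intersection of $c\geqslant1$ ample divisors in an abelian variety. If $c<n=\dim X$, then Conjecture \ref{conj} holds on $X$.
\end{prop}

\begin{proof}
Let $D_1,\dots,D_c$ be the divisors, and let $(E,\phi)$ be curve semistable. The bundle $\Omega_X$ is globally generated, so it is a nef coefficient bundle. Its total Segre class is $\prod_i(1+D_i)$. Thus $s_{c+1}(\Omega_X)=0$ and $s_{c-1}(\Omega_X)=\sum_i\prod_{l\neq i}D_l$. By \eqref{reverse} with $j=c-1$, and by \eqref{deltanef},
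$$
\Delta(E)\cdot D_2\cdots D_c\cdot H^{n-c-1}=0 .
$$
Choose $\varepsilon>0$ such that all the classes $D_l-\varepsilon H$ are ample on $X$. By \eqref{deltanef} again, the left hand side is at least $\varepsilon^{c-1}\Delta(E)\cdot H^{n-2}$. We conclude by (S2) and (S3).
\end{proof}

\subsection{Surfaces with ample canonical bundle}

\begin{proof}[Proof of Theorem \ref{geography}(i)]
Let $(E,\phi)$ be curve semistable with $\Delta(E)\neq0$, so that $\Delta(E)>0$ by (S2). By Lemma \ref{coeff} it has a nef coefficient bundle $W\subset\Omega_X$, and \eqref{reverse} gives $\Delta(E)\leqslant8r^9s_2(W)$. In particular $c_1(W)^2\geqslant s_2(W)>0$. So Proposition \ref{severi} applies, and
$$
0<\Delta(E)\leqslant8r^9s_2(W)\leqslant12\,r^9\bigl(K_X^2-4\chi(\cO_X)\bigr).
$$
This proves both assertions.
\end{proof}

For part (ii) we combine Huang's example with two known devices. These are \'etale covers induced by multiplication on an abelian variety, as in \cite{Par}, and complete intersections in a product of two surfaces, as in \cite{TU}.

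\begin{proof}[Proof of Theorem \ref{geography}(ii)]
By part (i) and the Miyaoka--Yau inequality, the slopes in question lie in $(4,9]$. Let $S$ be a surface on which the conjecture fails \cite[Theorem 1.1]{Hu}. It then fails on every surface with a surjective morphism to $S$, since pulling back preserves curve semistability and multiplies $\Delta$ by the degree. So it suffices to construct such surfaces, with ample canonical bundle and with slopes dense in $[4,9]$.

Let $T$ be Hirzebruch's ball quotient \cite{Hir}, the $(\mathbb Z/5)^5$-cover of the quintic del Pezzo surface branched along its ten lines. It has $K_T$ ample and $K_T^2=9\chi(\cO_T)$. The five conic bundles of the del Pezzo surface define a finite map to $(\PP^1)^5$, and each of them lifts to a map from $T$ to the Fermat quintic curve. So $T$ has a finite morphism to an abelian variety $J$. Fix a very ample divisor on $J$, and let $H$ be its pull-back to $T$.

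Let $T_m\to J$ be a connected component of the base change of $T\to J$ by multiplication by $m$. It is an \'etale cover of $T$, of degree $d_m$, say. The pull-back $H_m$ of the chosen divisor to $T_m$ is ample and base-point free, and $H_m\equiv H/m^2$.

Choose a very ample divisor $H_S$ on $S$ such that $K_S+2H_S$ is ample. Let $X_m\subset T_m\times S$ be the intersection of two general members of $|H_m+H_S|$. It is a smooth connected surface, and its canonical bundle is ample by adjunction. It surjects onto $S$, because $H_S^2\cdot X_m=(H_m^2)(H_S^2)>0$. For a real number $t>0$ put
$$
L_m=\bigl(\lceil tm^2\rceil H_m+H_S\bigr)\big|_{X_m},
$$
and let $X_{m,t}$ be the double cover of $X_m$ branched along a smooth member of $|2L_m|$. It surjects onto $S$, its canonical bundle is ample, and
$$
K^2_{X_{m,t}}=2(K_{X_m}+L_m)^2,\qquad
\chi(\cO_{X_{m,t}})=2\chi(\cO_{X_m})+\tfrac12L_m\cdot(L_m+K_{X_m}).
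$$

By adjunction and Noether's formula, these invariants are $d_m$ times intersection numbers on $T\times S$ against the class $(H/m^2+H_S)^2$. As $m\to\infty$, this class tends to $(H_S^2)\,[T\times\{\mathrm{pt}\}]$, and divisors and Chern classes pulled back from $S$ vanish on $T\times\{\mathrm{pt}\}$. Hence, after division by $d_m(H_S^2)$, the numbers
$$
K_{X_m}^2,\quad\chi(\cO_{X_m}),\quad K_{X_m}\cdot L_m,\quad L_m^2
$$
tend to $K_T^2$, $\chi(\cO_T)$, $tK_T\cdot H$ and $t^2H^2$, respectively. So the slope of $X_{m,t}$ tends to
$$
\frac{4\,(K_T+tH)^2}{4\chi(\cO_T)+tH\cdot(tH+K_T)} .
$$
This is a continuous function of $t$, with limit $9$ as $t\to0$ and limit $4$ as $t\to\infty$. It therefore takes every value in $(4,9)$, and the theorem follows.
\end{proof}

\end{document}
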